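\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sg}{\mathbf{SG}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We determine the orders for which all $\sg$ Fourier integral operators on $\R^d$ are bounded from the modulation space $M^{p_1,q_1}$ to $M^{p_2,q_2}$, for all exponents in $(0,\infty]$, endpoints included. The case of $M^p$, $p\geq1$, is due to Cordero, Nicola and Rodino. In that case we replace their loss $(\jp{x}\jp{\eta})^{d|1/p-1/2|}$ by the smaller loss $(\jp{x}/\jp{\eta}+\jp{\eta}/\jp{x})^{d|1/p-1/2|}$, and show that the latter is pointwise optimal. We also find all admissible orders for phases of Ruzhansky--Sugimoto type, whose derivatives need not decay. The answers for the two classes differ, but only on the boundary of the admissible region.
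\end{abstract}

\title[Global Fourier integral operators on modulation spaces]{The full range of boundedness of global Fourier integral operators on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper concerns Fourier integral operators (FIOs)
\begin{equation}\label{FIO}
Af(x)=\int_{\R^d} e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta,
\end{equation}
whose phase $\Phi$ is smooth, real-valued and non-degenerate:
\begin{equation}\label{nondeg}
\inf_{\R^{2d}}|\det\partial_x\partial_\eta\Phi|>0.
\end{equation}
Under suitable estimates on $\Phi$, operators of order zero are bounded on $L^2$ \cite{Cor,RS}. On $L^p$ they lose derivatives \cite{SSS} and, globally, also decay \cite{CR}. Cordero, Nicola and Rodino \cite{CNR} proved that $\sg$ operators of order $(m_1,m_2)$ are bounded on the modulation space $M^p$, $1\le p\le\infty$, when
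\begin{equation}\label{old}
m_1\le-d\Big|\frac1p-\frac12\Big|,\qquad m_2\le-d\Big|\frac1p-\frac12\Big|,
\end{equation}
and that neither bound can be raised.

Our aim is to settle this problem on the whole scale $M^{p,q}$, where a new phenomenon occurs. For a suitable diffeomorphism $\varphi$, the $\sg$ operator
\[
f\longmapsto\jp{x}^{-d/2}f\circ\varphi
\]
is unbounded on $M^{\infty,2}$. Yet it becomes bounded if one lowers \emph{either} of its two orders by an arbitrarily small amount. Thus the two losses interact at the endpoint. We now fix the setting.

\medskip
{\bf Symbols and phases.} The class $\sg^{m_1,m_2}$ is defined by the estimates
\[
|\partial_\eta^\alpha\partial_x^\beta\sigma(x,\eta)|\le C_{\alpha,\beta}\jp{\eta}^{m_1-|\alpha|}\jp{x}^{m_2-|\beta|}.
\]
An \emph{$\sg$ phase} is a real $\Phi\in\sg^{1,1}$ satisfying \eqref{nondeg}. An \emph{$\sg$ FIO of order $(m_1,m_2)$} has an $\sg$ phase and a symbol in $\sg^{m_1,m_2}$.

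We also consider the larger class $\cP$ of real phases satisfying \eqref{nondeg} and
\begin{equation}\label{classP}
|\partial_\eta^\alpha\partial_x^\beta\Phi(x,\eta)|\le C_{\alpha,\beta}\jp{\eta}^{(1-|\alpha|)_+}\jp{x}^{(1-|\beta|)_+},\qquad|\alpha|+|\beta|\ge1.
\end{equation}
Here the mixed derivatives are merely bounded, as in the $L^2$ theory of Ruzhansky and Sugimoto \cite{RS}. Set
\[
\vartheta(x,y)=\frac{\jp{x}}{\jp{y}}+\frac{\jp{y}}{\jp{x}},
\]
and let $\cW$ be the class of positive continuous weights on $\R^{2d}$ such that, for some $C$ and $L$,
\begin{equation}\label{weights}
\omega(x,\eta)\le C\,\vartheta(x,y)^L\vartheta(\eta,\xi)^L\,\omega(y,\xi).
\end{equation}
It contains $\jp{x}$, $\jp{\eta}$, $\vartheta(x,\eta)$, and products of their real powers. For $w\in\cW$ we write $\sigma\in S(w)$ if every derivative of $\sigma$, including $\sigma$ itself, is $O(w)$.

\medskip
{\bf Modulation spaces.} Fix $0\neq g\in\cS(\R^d)$ and let $V_gf(x,\eta)=\langle f,M_\eta T_xg\rangle$. For $0<p,q\le\infty$ and $\omega\in\cW$, Feichtinger's space $M^{p,q}_\omega$ (see \cite{Gr,GS}) is defined by the quasi-norm
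\[
\|f\|_{M^{p,q}_\omega}=\big\|\,\|\omega V_gf\|_{L^p_x}\big\|_{L^q_\eta}.
\]
We omit $\omega$ if $\omega=1$, and write $M^p_\omega=M^{p,p}_\omega$. An operator is called bounded if the corresponding estimate holds for all $f\in\cS(\R^d)$.

Given $p_1,p_2,q_1,q_2\in(0,\infty]$, the notation $m\le_q c$ means $m\le c$ if $q_1\le q_2$, and $m<c$ if $q_1>q_2$. The notation $m\le_p c$ is defined likewise. Finally,
\[
\kappa(s,t)=\Big(\frac12-\frac1s\Big)_++\Big(\frac1t-\frac12\Big)_+,
\]
so that $\kappa(p,p)=|1/p-1/2|$. Our main result is the following.

\begin{theorem}\label{thmSG}
Let $0<p_1,p_2,q_1,q_2\le\infty$. Every $\sg$ FIO of order $(m_1,m_2)$ is bounded from $M^{p_1,q_1}$ to $M^{p_2,q_2}$ if and only if
\begin{equation}\label{thr}
m_1\le_q-d\kappa(q_1,q_2),\qquad m_2\le_p-d\kappa(p_1,p_2),
\end{equation}
and at least one of these two inequalities is strict whenever
\begin{equation}\label{corner}
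q_2\le2<p_1\qquad\text{or}\qquad p_2<2\le q_1.
\end{equation}
\end{theorem}

On $M^{p,q}$ the admissible orders therefore form the closed quadrant $m_1\le-d|1/q-1/2|$, $m_2\le-d|1/p-1/2|$, with the vertex removed precisely when $q\le2<p$ or $p<2\le q$.

The examples showing that \eqref{old} is sharp live where either $x$ or $\eta$ stays bounded. Away from those regions the loss on $M^p$ is smaller than \eqref{old} suggests, and it vanishes where $|x|\asymp|\eta|$.

\begin{theorem}\label{thmW}
Let $0<p\le\infty$ and $\omega_1,\omega_2\in\cW$. Every $\sg$ FIO of order $(0,0)$ is bounded from $M^p_{\omega_1}$ to $M^p_{\omega_2}$ if and only if
\begin{equation}\label{optw}
\omega_1(x,\eta)\gtrsim\Big(\frac{\jp{x}}{\jp{\eta}}+\frac{\jp{\eta}}{\jp{x}}\Big)^{d|1/p-1/2|}\omega_2(x,\eta).
\end{equation}
Moreover, every FIO with an $\sg$ phase and a symbol in $S(\vartheta^{-d|1/p-1/2|})$ is bounded on $M^p$.
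\end{theorem}

Since $\vartheta(x,\eta)\le2\jp{x}\jp{\eta}$, the last statement contains the boundedness theorem of \cite{CNR}. The authors of \cite{CNR} also expected their theorem to extend to the operators of \cite{RS}. We confirm this for phases in $\cP$, and again find the exact range. For $0<r\le\infty$ put
\[
\kappa_r(q_1,q_2)=\Big(\frac1{\min(r,2)}-\frac1{q_1}\Big)_++\Big(\frac1{q_2}-\frac1{\max(r,2)}\Big)_+ .
\]
Thus $\kappa_r\ge\kappa_2=\kappa$.

\begin{theorem}\label{thmP}
Let $0<p_1,p_2,q_1,q_2\le\infty$, and let $r$ be the median of $p_1,2,p_2$. Every FIO with $\Phi\in\cP$ and $\sigma\in S(\jp{\eta}^{m_1}\jp{x}^{m_2})$ is bounded from $M^{p_1,q_1}$ to $M^{p_2,q_2}$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $m_2<-d\kappa(p_1,p_2)$ and $m_1\le_q-d\kappa(q_1,q_2)$;
\item[(ii)] $m_2=-d\kappa(p_1,p_2)$, $p_1\le p_2$ and $m_1\le_q-d\kappa_r(q_1,q_2)$.
\end{itemize}
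These conditions remain necessary if only symbols in $\sg^{m_1,m_2}$ are allowed.
\end{theorem}

On $M^p$ this is exactly \eqref{old}. On $M^{p,q}$, condition (ii) asks that $-m_1/d$ be at least the diameter of the set $\{1/2,1/p,1/q\}$. So a whole segment of the boundary may be lost. For instance, on $M^{\infty,2}$ with $m_2=-d/2$, any $m_1<0$ suffices for $\sg$ phases, whereas the class $\cP$ requires $m_1\le-d/2$.

Let us compare these statements with earlier work. Besides \cite{CNR}, the closest results concern two other settings. For symbols compactly supported in $x$, the sharp loss on $\cF L^p$ was found in \cite{CNR09}. It was refined under rank conditions by Nicola \cite{Ni}, and extended to complex phases in \cite{COO}. For phases with bounded derivatives of order $\geq2$, the spaces $M^{p,q}$ were treated in \cite{CNR10,CN}, and the sharp exponents were obtained by Guo and Zhao \cite{GZ}. The paper \cite{GZ} also covers, on $M^p$, phases for which $\partial_x^2\Phi$ grows in $x$ and $\partial^2_\eta\Phi$ grows in $\eta$. In our classes each of these Hessians may grow in the \emph{other} variable, so those results do not apply. For composition operators on weighted modulation spaces see also \cite{AFG}.

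We use neither the $\sg$ calculus nor interpolation. We factor $A$ into an operator acting only on the position index of Gabor coefficients, a diagonal operator, and an operator acting only on the frequency index. The endpoint phenomena come from interchanging the two summations in the mixed norm. The splitting into unit cubes and the almost orthogonality argument are those of \cite[Section 2]{RS}, and the expansion of a localized symbol in Fourier series is a classical device of Coifman and Meyer. The use of non-linear changes of variables as counterexamples comes from \cite{CNR09,CNR}. The observation that shears of the time-frequency plane obstruct boundedness on $M^{p,q}$ comes from \cite{CNR10,CN}.

\medskip
Section \ref{sec2} collects the time-frequency tools, and Section \ref{sec3} contains the factorization. The sufficiency parts of the three theorems are proved in Section \ref{sec4}, and the necessity parts in Section \ref{sec5}.

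\medskip
{\bf Notation.} We write $\cF f(\eta)=\hat f(\eta)=\int f(x)e^{-2\pi ix\eta}dx$, $T_yf(x)=f(x-y)$, $M_\eta f(x)=e^{2\pi i\eta x}f(x)$, $\jp{x}=(1+|x|^2)^{1/2}$ and $e=(1,0,\dots,0)$. For a $\Z^d$-periodic function $P$, $\hat P(n)$ are its Fourier coefficients. The symbols $\lesssim$ and $\asymp$ denote inequality and equivalence up to constants. Estimates involving an exponent $M$ hold for every $M>0$. The number $r_0\in(0,1]$ is smaller than all Lebesgue exponents in use, so the $r_0$-th powers of our quasi-norms are subadditive.

\section{Time-frequency preliminaries}\label{sec2}

\subsection{Gabor operators}
For sequences $u(a,b)$ on $\Lambda\times\Lambda$, where $\Lambda$ is a multiple of $\Z^d$, put
\[
\|u\|_{p,q}=\big\|\,\|u\|_{\ell^p_a}\big\|_{\ell^q_b},\qquad\|u\|^*_{p,q}=\big\|\,\|u\|_{\ell^q_b}\big\|_{\ell^p_a}.
\]
The space $\ell^{p,q}_\omega$ has quasi-norm $\|\omega u\|_{p,q}$. Since $\vartheta(x,y)\lesssim\jp{x-y}$, weights in $\cW$ are polynomially moderate. The following facts are therefore standard; see \cite{GS,T15} for (i) and (ii), and \cite{T17} for (iii).

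\begin{theorem}\label{std}
Let $0<p,q\le\infty$, $\omega\in\cW$ and $g\in\cS$.
\begin{itemize}
\item[(i)] The space $M^{p,q}_\omega$ does not depend on the non-zero Schwartz window, and it increases with $p$ and $q$.
\item[(ii)] The map $f\mapsto V_gf|_{\Lambda\times\Lambda}$ is bounded from $M^{p,q}_\omega$ to $\ell^{p,q}_\omega$. The map $D_gu=\sum u(a,b)M_bT_ag$ is bounded from $\ell^{p,q}_\omega$ to $M^{p,q}_\omega$.
\item[(iii)] The operators $\jp{x}^t:M^{p,q}_{\jp{x}^t}\to M^{p,q}$ and $\jp{D}^s:M^{p,q}_{\jp{\eta}^s}\to M^{p,q}$ are isomorphisms.
\end{itemize}
\end{theorem}

The next lemma is also well known. We include a proof valid for all exponents.

\begin{lemma}\label{local}
Let $f\in\cS$. Uniformly in $x_0,\eta_0$,
\begin{align*}
\|f\|_{M^{p,q}_\omega}&\asymp\|\omega(x_0,\cdot)\hat f\|_{L^q}&&\text{if }\supp f\subset B(x_0,1),\\
\|f\|_{M^{p,q}_\omega}&\asymp\|\omega(\cdot,\eta_0)f\|_{L^p}&&\text{if }\supp\hat f\subset B(\eta_0,1).
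\end{align*}
If $f=\sum_{n\in\Z^d}M_nf_n$ with $\supp\hat f_n\subset B(0,1/8)$, then
\begin{equation}\label{pieces}
\|f\|_{M^{p,q}}\asymp\big\|\,\|f_n\|_{L^p}\big\|_{\ell^q_n}.
\end{equation}
\end{lemma}
\begin{proof}
Take $g\in C_0^\infty(B(0,3))$ equal to $1$ on $B(0,2)$. In the first case $V_gf(y,\xi)=\hat f(\xi)$ for $|y-x_0|\le1$, which gives the lower bound. By Fourier series,
\[
f=6^{-d}\sum_{n\in\Z^d/6}\hat f(n+\zeta)M_{n+\zeta}T_{x_0}g\qquad\text{for every }\zeta\in[0,1/6]^d.
\]
Apply Theorem \ref{std}(ii) and take the $L^q$ average in $\zeta$ to get the upper bound. The second case is the same, with $f$ and $\hat f$ interchanged. For \eqref{pieces}, use a window with spectrum in $B(0,1/4)$. The functions $V_g(M_nf_n)$ then have disjoint supports in the frequency variable.
\end{proof}

\subsection{Chirps}
We write $u^\lambda(x)=e^{\pi i\lambda|x|^2}u(x)$. Let $\mathcal B$ be a bounded subset of $C_0^\infty(B(0,1/4))$ that is bounded away from $0$ in $L^2$.

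\begin{lemma}\label{chirp}
Uniformly in $u\in\mathcal B$ and $\lambda\in\R$,
\begin{equation}\label{chirp1}
\|\widehat{u^\lambda}\|_{L^q}\asymp\jp{\lambda}^{d(1/q-1/2)},\qquad|\widehat{u^\lambda}(\xi)|\lesssim\jp{\xi}^{-M}\ \text{ for }|\xi|\ge|\lambda|.
\end{equation}
Let $R_k=4^k$, $|\lambda_k|\le R_k/8$ and $u_k\in\mathcal B$. Let $v$ be one of the functions $\omega(x_0,\cdot)$, $\omega(\cdot,\eta_0)$, where $\omega\in\cW$. There is $k_0$, depending only on $q$, $\mathcal B$ and $\omega$, such that for finite sums
\begin{equation}\label{chirp2}
\Big\|v\sum_{k\ge k_0}c_kT_{R_ke}\widehat{u_k^{\lambda_k}}\Big\|_{L^q}\asymp\big\|c_kv(R_ke)\jp{\lambda_k}^{d(1/q-1/2)}\big\|_{\ell^q}.
\end{equation}
\end{lemma}
\begin{proof}
The decay in \eqref{chirp1} follows by integration by parts. For $|\lambda|\geq1$, $\widehat{u^\lambda}$ is the convolution of $\hat u$ with a function of modulus $|\lambda|^{-d/2}$. Hence $|\widehat{u^\lambda}|\lesssim\jp{\lambda}^{-d/2}$ for all $\lambda$, and the upper bound in $L^q$ follows. By Plancherel's theorem, $\widehat{u^\lambda}$ has $L^2$ norm $\gtrsim1$ on $B(0,C\jp{\lambda})$ if $C$ is large. This gives the lower bound, by H\"older's inequality if $q\ge2$ and by the $L^\infty$ bound if $q<2$.

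The balls $B(R_ke,R_k/8)$ are disjoint, and $v\asymp v(R_ke)$ on the $k$-th one. Everywhere, $v(\xi)\lesssim v(R_ke)\jp{\xi-R_ke}^L$. By \eqref{chirp1}, the part of the $k$-th term of \eqref{chirp2} outside its own ball has quasi-norm $O(R_k^{-1})$ times the $k$-th entry on the right. These errors are absorbed if $k_0$ is large.
\end{proof}

\subsection{Sequence spaces}
From now on $\Lambda=\frac12\Z^d$ and $\Lambda_j=\{n\in\Lambda:2^j\le\jp{n}<2^{j+1}\}$, $j\geq0$. We denote by $\Pi_j$ the restriction to $\Lambda_j$. On double sequences it acts on the second variable.

\begin{lemma}\label{blocks}
Let each of $Y,Z$ be $\mathbb C$ or a space $\ell^r(\Lambda)$. Suppose that the blocks of a matrix $T$ satisfy
\[
\|\Pi_{j'}T\Pi_j\|_{\ell^s(\Lambda;Y)\to\ell^t(\Lambda;Z)}\le2^{-|j-j'|}\eps_j.
\]
Then $T$ is bounded between these spaces if $s\le t$ and $\eps_j$ is bounded, or if $\eps_j$ decays geometrically.
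\end{lemma}
\begin{proof}
We have $\|\Pi_{j'}Tu\|^{r_0}\le\sum_j2^{-r_0|j-j'|}(\eps_j\|\Pi_ju\|)^{r_0}$. Young's inequality in $\ell^{t/r_0}$ gives $\|Tu\|\lesssim\|(\eps_j\|\Pi_ju\|)_j\|_{\ell^t}$.
\end{proof}

If $u(a,b)$ vanishes for $a\notin S$, then, with the convention $\infty^0=1$,
\begin{equation}\label{swap}
\|u\|^*_{r,s}\le(\#S)^{(1/r-1/s)_+}\|u\|_{r,s},\qquad\|u\|_{r,t}\le(\#S)^{(1/t-1/r)_+}\|u\|^*_{r,t}.
\end{equation}
When the exponent of $\#S$ vanishes, this is Minkowski's inequality. Otherwise, pass through $\|u\|_{s,s}=\|u\|^*_{s,s}$, respectively $\|u\|_{t,t}=\|u\|^*_{t,t}$, using H\"older's inequality in $a$.

\section{A factorization of FIOs}\label{sec3}
Let $\Phi\in\cP$. By \eqref{nondeg}, \eqref{classP} and Hadamard's global inverse function theorem, the maps $\eta\mapsto\nabla_x\Phi(x,\eta)$ are bi-Lipschitz, uniformly in $x$. Since $\nabla_x\Phi(x,0)$ is bounded,
\begin{equation}\label{growth}
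\jp{\nabla_x\Phi(x,\eta)}\asymp\jp{\eta}.
\end{equation}
Both $\cP$ and the class of $\sg$ phases are invariant under the exchange of $x$ and $\eta$.

Let $Q=(-1,1)^d$ and choose a real $\gamma\in C_0^\infty(Q)$ with $\sum_{a\in\Lambda}\gamma(x-a)^3=1$. For $a,b,y,\xi\in\Lambda$ define
\begin{align*}
H_a(\xi,b)&=2^{-d}\int\gamma(x-a)e^{2\pi i(\Phi(x,b)-x\xi)}dx,\\
G_b(y,a)&=2^{-d}\int\gamma(\eta-b)e^{2\pi i(\Phi(a,\eta)-y\eta)}d\eta,
\end{align*}
and
\[
\cG u(a,b)=\sum_yG_b(y,a)u(y,b),\qquad\cH u(a,\xi)=\sum_bH_a(\xi,b)u(a,b).
\]
Put $\lambda(a,j)=2^j$ for a general $\Phi\in\cP$, and $\lambda(a,j)=1+2^j/\jp{a}$ for an $\sg$ phase.

\begin{lemma}\label{matrix}
For $0<s\le t\le\infty$, uniformly in $a,j,j'$,
\begin{equation}\label{block}
\|\Pi_{j'}H_a\Pi_j\|_{\ell^s\to\ell^t}\lesssim2^{-M|j-j'|}\lambda(a,j)^{d\kappa(s,t)}.
\end{equation}
The same bound holds for the transposed block, and with $G_a$ in place of $H_a$.
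\end{lemma}
\begin{proof}
We use non-stationary phase in the following form. Suppose $\Theta$ is real and that, on $a+Q$, $|\nabla\Theta|\gtrsim R$ and $|\partial^\beta\Theta|\lesssim R$ for $|\beta|\ge2$. Then the integral of $e^{2\pi i\Theta}$ against $T_a\gamma$ or $T_a\gamma^2$ is $O(\jp{R}^{-M})$.

By Parseval's identity,
\[
\sum_\xi H_a(\xi,b)\overline{H_a(\xi,b')}=2^{-d}\int\gamma(x-a)^2e^{2\pi i(\Phi(x,b)-\Phi(x,b'))}dx.
\]
The bi-Lipschitz property and the boundedness of the mixed derivatives allow us to take $R=|b-b'|$. So this expression is $O(\jp{b-b'}^{-M})$, and Schur's test shows that $H_a$ is uniformly bounded on $\ell^2$. By H\"older's inequality, any submatrix of $H_a$ with $O(\lambda^d)$ rows and columns satisfies
\begin{equation}\label{holder}
\|\cdot\|_{\ell^s\to\ell^t}\lesssim\lambda^{d\kappa(s,t)}.
\end{equation}

Let $b\in\Lambda_j$ and $\xi\in\Lambda_{j'}$. If $|j-j'|$ exceeds a suitable constant, \eqref{growth} and \eqref{classP} allow us to take $\Theta=\Phi(x,b)-x\xi$ and $R=2^{\max(j,j')}$. Thus $H_a(\xi,b)=O(2^{-M\max(j,j')})$, which implies \eqref{block}. If $|j-j'|$ is bounded, \eqref{holder} gives \eqref{block} with $\lambda=2^j$.

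It remains to treat $\sg$ phases when $|j-j'|$ is bounded. Put $\lambda=\lambda(a,j)$ and $\tau(b)=\nabla_x\Phi(a,b)$. Partition $\Lambda_j$ into its intersections $I$ with the cubes of a grid of side $\lambda$. Let $b_I$ be the centre of the corresponding cube, and put $I^*=\Lambda_{j'}\cap B(\tau(b_I),C\lambda)$. Since $\tau$ is bi-Lipschitz, the sets $I^*$ have bounded overlap. By \eqref{holder} and $s\le t$, the matrix $\sum_I1_{I^*}H_a1_I$ satisfies \eqref{block}.

For $b\in I$ and $x\in a+Q$, the $\sg$ estimates give $|\partial_x^\beta\Phi(x,b)|\lesssim\lambda$ for $|\beta|\ge2$. If $C$ is large and $\xi\in\Lambda_{j'}\setminus I^*$, it follows that
\[
|\nabla_x\Phi(x,b)-\xi|\ge\tfrac12|\xi-\tau(b)|\gtrsim\lambda.
\]
Hence the remaining entries are $O(\jp{\xi-\tau(b)}^{-M})$. Their $r_0$-th powers have bounded row and column sums, so they define a bounded operator on $\ell^s\subset\ell^t$.

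Every step applies to the transposed block. Finally, $G_a$ is the matrix $H_a$ of the phase $\Phi(\eta,x)$.
\end{proof}

By \eqref{weights}, the bounds of Lemma \ref{matrix} remain true if $\cH$ and $\cG$ are replaced by $\omega\cH\omega^{-1}$ and $\omega\cG\omega^{-1}$, with $\omega\in\cW$. Indeed, each block norm is multiplied by $O(2^{L|j-j'|})$.

\begin{proposition}\label{factor}
Let $\Phi\in\cP$, $w,\omega_1,\omega_2\in\cW$ and $\sigma\in S(w)$. Suppose that
\[
(\omega_2\cH\omega_2^{-1})\,c\,(\omega_1\cG\omega_1^{-1}):\ell^{p_1,q_1}\to\ell^{p_2,q_2}
\]
is bounded, uniformly over all multipliers $c(a,b)$ with $|c|\le w\omega_2/\omega_1$. Then $A$ is bounded from $M^{p_1,q_1}_{\omega_1}$ to $M^{p_2,q_2}_{\omega_2}$.
\end{proposition}
\begin{proof}
Put $\Psi_{a,b}(x,\eta)=\Phi(x,\eta)-\Phi(x,b)-\Phi(a,\eta)$. Because the mixed derivatives of $\Phi$ are bounded, all derivatives of positive order of $\Psi_{a,b}$ are uniformly bounded on $(a+Q)\times(b+Q)$. On this cube we have the Fourier expansions
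\begin{align*}
\gamma(x-a)\gamma(\eta-b)\sigma e^{2\pi i\Psi_{a,b}}&=\sum_{\mu,\nu\in\Lambda}c_{\mu,\nu}(a,b)e^{2\pi i(\mu x+\nu\eta)},\\
\gamma(x-a)e^{2\pi i\Phi(x,b)}&=\sum_{\xi\in\Lambda} H_a(\xi,b)e^{2\pi i\xi x},\\
\gamma(\eta-b)e^{2\pi i\Phi(a,\eta)}&=\sum_{y\in\Lambda}G_b(y,a)e^{2\pi iy\eta},
\end{align*}
with $|c_{\mu,\nu}(a,b)|\lesssim\jp{\mu}^{-M}\jp{\nu}^{-M}w(a,b)$. Multiply these three identities together and by $\gamma(x-a)\gamma(\eta-b)\hat f(\eta)$. Integrating in $\eta$ and summing over $a,b$ gives
\begin{equation}\label{fact}
Af=\sum_{\mu,\nu\in\Lambda}M_\mu\,D_\gamma\,\cH\,c_{\mu,\nu}\,\cG\,\mathcal C\,T_{-\nu}f,
\end{equation}
where $\mathcal Cf(y,b)=\langle f,T_yM_b\cF^{-1}\gamma\rangle$. For $f\in\cS$ all the series converge absolutely, by Lemma \ref{matrix} and the rapid decay of $\mathcal Cf$.

The norms of $M_\mu$ and $T_{-\nu}$ on our spaces grow at most polynomially. The conclusion follows from Theorem \ref{std}(ii), by summing the $r_0$-th powers of the quasi-norms in \eqref{fact}.
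\end{proof}

\section{Sufficient conditions for boundedness}\label{sec4}
We prove the sufficiency in Theorems \ref{thmSG} and \ref{thmP} in a stronger form. The operator acts from $M^{p_1,q_1}_{\omega_1}$ to $M^{p_2,q_2}_{\omega_2}$, and we only assume
\begin{equation}\label{gen}
\sigma\in S(w),\qquad w\omega_2/\omega_1\lesssim\jp{\eta}^{m_1}\jp{x}^{m_2},\qquad w,\omega_1,\omega_2\in\cW.
\end{equation}
In this section $\cH$ and $\cG$ denote the conjugated operators of Proposition \ref{factor}. Only the bounds of Lemma \ref{matrix} will be used.

Applying Lemma \ref{blocks} for each fixed $b$, we obtain for $s\le t$ and every $q$
\begin{equation}\label{Gest}
\|\lambda_G^{-d\kappa(s,t)}\cG u\|_{t,q}\lesssim\|u\|_{s,q}.
\end{equation}
Here $\lambda_G(a,b)=\jp{a}$ for $\Phi\in\cP$, and $\lambda_G(a,b)=1+\jp{a}/\jp{b}$ for $\sg$ phases. The operator $\cH$ acts on the outer variable of the mixed norm, and needs more care.

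\begin{lemma}\label{Hest}
Let $S\subset\Lambda$, $\lambda_S=\sup_{a\in S}\lambda(a,j)$ and $s\le t$, and let $1_S$ act on the first variable. Then the norm of $\Pi_{j'}\cH\Pi_j1_S$ from $\ell^{r,q_1}$ to $\ell^{r,q_2}$ is
\[
\lesssim2^{-|j-j'|}\,2^{jd[(1/s-1/q_1)_++(1/q_2-1/t)_+]}\,(\#S)^{(1/r-1/s)_++(1/t-1/r)_+}\,\lambda_S^{d\kappa(s,t)}.
\]
\end{lemma}
\begin{proof}
Pass successively through the quasi-norms
\[
\|\cdot\|_{r,q_1},\quad\|\cdot\|_{r,s},\quad\|\cdot\|^*_{r,s},\quad\|\cdot\|^*_{r,t},\quad\|\cdot\|_{r,t},\quad\|\cdot\|_{r,q_2}.
\]
The first and last steps use H\"older's inequality on $\Lambda_j$ and $\Lambda_{j'}$. The second and fourth use \eqref{swap}. The middle step applies \eqref{block} for each $a\in S$.
\end{proof}

\subsection{The weighted estimate on $M^p$}
Let $\Phi$ be an $\sg$ phase and put $\lambda_H(a,b)=1+\jp{b}/\jp{a}$. By Lemmas \ref{matrix} and \ref{blocks}, applied for each fixed $a$, the operator $\cH\lambda_H^{-d\kappa(p,p)}$ is bounded on $\ell^{p,p}$. So is $\lambda_G^{-d\kappa(p,p)}\cG$, by \eqref{Gest}. Moreover $\lambda_H\lambda_G=2+\vartheta\asymp\vartheta$. Proposition \ref{factor} shows that $A:M^p_{\omega_1}\to M^p_{\omega_2}$ is bounded whenever $\sigma\in S(w)$ and $w\omega_2/\omega_1\lesssim\vartheta^{-d\kappa(p,p)}$. This proves both positive statements of Theorem \ref{thmW}.

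\subsection{Phases in $\cP$}\label{suffP}
Assume (ii) of Theorem \ref{thmP}. Then $p_1\le r\le p_2$ and
\[
\rho:=|1/r-1/2|=\kappa(p_1,p_2)=\kappa(p_1,r).
\]
By \eqref{Gest} with $(s,t)=(p_1,r)$ and the inclusion $\ell^r\subset\ell^{p_2}$, it suffices to bound
\begin{equation}\label{reduced}
\cH c':\ell^{r,q_1}\to\ell^{r,q_2},\qquad|c'(a,b)|\le\jp{b}^{m_1}\jp{a}^{-d\rho}\lambda_G(a,b)^{d\rho}.
\end{equation}
Here $\lambda_G=\jp{a}$, so $|c'|\le\jp{b}^{m_1}$. Use Lemma \ref{Hest} with $S=\Lambda$, $s=\min(r,2)$ and $t=\max(r,2)$. The exponents of $\#S$ and $\lambda_S$ vanish, and therefore
\[
\|\Pi_{j'}\cH c'\Pi_j\|\lesssim2^{-|j-j'|}2^{j(m_1+d\kappa_r(q_1,q_2))}.
\]
Lemma \ref{blocks} concludes this case.

Now assume (i). Write $-m_2=t_1+t_2$ with $t_1>d(1/2-1/p_1)_+$ and $t_2>d(1/p_2-1/2)_+$. By H\"older's inequality and Theorem \ref{std}(i),
\[
M^{p_1,q_1}_{\omega_1}\subset M^{2,q_1}_{\omega_1\jp{x}^{-t_1}},\qquad M^{2,q_2}_{\omega_2\jp{x}^{t_2}}\subset M^{p_2,q_2}_{\omega_2}.
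\]
For the new weights, \eqref{gen} holds with $m_2=0$. So case (ii), with $p_1=p_2=r=2$, applies.

\subsection{$\sg$ phases}
Assume the conditions of Theorem \ref{thmSG}. By Section \ref{suffP} we may suppose that $m_2=-d\kappa(p_1,p_2)$, hence $p_1\le p_2$, and that $r\ne2$. We must again prove \eqref{reduced}, but now
\[
|c'(a,b)|\lesssim\jp{b}^{m_1}\min(\jp{a},\jp{b})^{-d\rho}.
\]
Write $\kappa=\kappa(q_1,q_2)$ and
\[
\delta=\kappa+\rho-\Big(\frac1r-\frac1{q_1}\Big)_+-\Big(\frac1{q_2}-\frac1r\Big)_+ .
\]
The subadditivity of $(\cdot)_+$ gives $\delta\ge0$. For $S\subset\Lambda$, let $\mathcal N(S)$ be the norm of $\Pi_{j'}\cH c'\Pi_j1_S$ divided by $2^{-|j-j'|}2^{j(m_1+d\kappa)}$. Lemma \ref{Hest} gives the following bounds, for $k<j$:
\begin{align}
\mathcal N\big(\{\jp{a}\ge2^j\}\big)&\lesssim2^{-jd\delta}&&(s=t=r,\ \lambda_S\le2),\label{N1}\\
\mathcal N(\Lambda_k)&\lesssim1&&(s=t=2),\label{N2}\\
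\mathcal N(\Lambda_k)&\lesssim2^{-kd\delta}\quad\text{if }q_1\le q_2&&(s=q_1,\ t=q_2,\ \lambda_S\asymp2^{j-k}).\label{N3}
\end{align}

If $m_1<-d\kappa$, then \eqref{N1} and \eqref{N2} give $\mathcal N(\Lambda)\lesssim(1+j)^{1/r_0}$, and Lemma \ref{blocks} applies.

If $m_1=-d\kappa$, then $q_1\le q_2$ and \eqref{corner} fails. We claim that $\delta>0$. If $r>2$, then $p_1>2$ and hence $q_2>2$. In this case
\[
(1/q_2-1/r)_+<\rho,\qquad(1/r-1/q_1)_+\le(1/2-1/q_1)_+\le\kappa.
\]
If $r<2$, then $p_2<2$ and hence $q_1<2$. In this case
\[
(1/r-1/q_1)_+<\rho,\qquad(1/q_2-1/r)_+\le(1/q_2-1/2)_+\le\kappa.
\]
This proves the claim. Now \eqref{N1} and \eqref{N3} give $\mathcal N(\Lambda)\lesssim1$, and Lemma \ref{blocks} completes the proof of sufficiency. \qed

\begin{remark}\rm
For exponents $\ge1$, the sufficiency in Theorems \ref{thmSG} and \ref{thmP} also holds for $\sigma=\jp{\eta}^{m_1}\jp{x}^{m_2}\sigma_0$ with $\sigma_0$ in the Sj\"ostrand class $M^{\infty,1}(\R^{2d})$. Indeed, $\sigma_0=\sum e^{2\pi i(\mu x+\nu\eta)}\sigma_{\mu,\nu}$, where the $\sigma_{\mu,\nu}$ have spectrum in a fixed ball and $\sum\|\sigma_{\mu,\nu}\|_{L^\infty}<\infty$. The exponentials only compose the operator with $M_\mu$ and $T_{-\nu}$. Our bounds involve finitely many derivatives of the symbol, so Bernstein's inequality allows us to sum.
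\end{remark}

\section{Sharpness of the results}\label{sec5}
Fix a real, even, non-zero $h\in C_0^\infty(B(0,1/8))$, and $\chi\in C_0^\infty(B(e,1/2))$ equal to $1$ on $B(e,1/4)$. The number $\eps\in(0,1/8)$ is small and fixed. We repeatedly use the fact that the sequence $(4^{jm})_j$ is a multiplier from $\ell^{q_1}$ to $\ell^{q_2}$ if and only if $m\le_q0$.

Let $\psi$ be real with $|\partial^\beta\psi|\lesssim\jp{x}^{1-|\beta|}$ for all $\beta$. For small $\eps$, the map
\begin{equation}\label{phi}
\varphi(x)=x+\eps\psi(x)e
\end{equation}
is a diffeomorphism, and $\varphi^{-1}$ is $2$-Lipschitz. The components of $\varphi$ and, by the chain rule, those of $\varphi^{-1}$ satisfy the same type of estimates as $\psi$.

For $\phi\in\{\mathrm{id},\varphi,\varphi^{-1}\}$ put $C_\phi f=f\circ\phi$. Both $C_\phi$ and $\cF^{-1}C_\phi\cF$ are $\sg$ FIOs of order $(0,0)$. Their phases are $\phi(x)\eta$ and $x\phi^{-1}(\eta)$, and their symbols are $1$ and $|\det(\phi^{-1})'(\eta)|$. If $B$ is one of them, $\jp{x}^{m_2}B\jp{D}^{m_1}$ is an $\sg$ FIO of order $(m_1,m_2)$. By Theorem \ref{std}(iii), its boundedness from $M^{p_1,q_1}$ to $M^{p_2,q_2}$ means that
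\begin{equation}\label{test}
\|Bf\|_{M^{p_2,q_2}_{\jp{x}^{m_2}}}\lesssim\|f\|_{M^{p_1,q_1}_{\jp{\eta}^{-m_1}}}.
\end{equation}

\subsection{The two thresholds and the optimal weight}\label{nec1}
In \eqref{phi} take
\[
\psi(x)=\tfrac12\sum_{l\ge1}4^{-l}\chi(4^{-l}x)|x-4^le|^2.
\]
For $X=4^l$, $l\ge1$, and $N=4^k$, $k\ge k_0$, define
\[
f_{X,N}=M_{Ne}T_{Xe}h,\qquad f'_{X,N}=f_{X,N}\circ\varphi=M_{Ne}T_{Xe}\big(h_X^{\eps N/X}\big).
\]
Here $h_X(x)=h(\varphi(Xe+x)-Xe)$. The functions $h$ and $h_X$ form a set $\mathcal B$ as in Lemma \ref{chirp}.

Given two exponents $(s_1,s_2)$, let $f^{\rm in}=f'$ if $s_1>2$, and $f^{\rm in}=f$ otherwise. Let $f^{\rm out}=f'$ if $s_2<2$, and $f^{\rm out}=f$ otherwise. In each of the four cases there is $\phi\in\{\mathrm{id},\varphi,\varphi^{-1}\}$ such that $C_\phi f^{\rm in}_{X,N}=f^{\rm out}_{X,N}$ for all $X,N$.

Take $(s_1,s_2)=(q_1,q_2)$, and apply \eqref{test} to $B=C_\phi$ and a finite sum $\sum_Nc_Nf^{\rm in}_{4,N}$. By Lemma \ref{local} and \eqref{chirp2},
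\[
\|c_NN^{d(1/q_2-1/2)_+}\|_{\ell^{q_2}}\lesssim\|c_NN^{-m_1-d(1/2-1/q_1)_+}\|_{\ell^{q_1}}.
\]
Hence $m_1\le_q-d\kappa(q_1,q_2)$. Next take $(s_1,s_2)=(p_1,p_2)$, $B=\cF^{-1}C_\phi\cF$ and the function $\cF^{-1}\sum_Nc_Nf^{\rm in}_{4,N}$. The same lemmas give
\[
\|c_NN^{m_2+d(1/p_2-1/2)_+}\|_{\ell^{p_2}}\lesssim\|c_NN^{-d(1/2-1/p_1)_+}\|_{\ell^{p_1}}.
\]
Hence $m_2\le_p-d\kappa(p_1,p_2)$. So \eqref{thr} is necessary in both Theorem \ref{thmSG} and Theorem \ref{thmP}.

For Theorem \ref{thmW} take $(s_1,s_2)=(p,p)$. Test $C_\phi$ on a single $f^{\rm in}_{X,N}$, and $\cF^{-1}C_\phi\cF$ on $\cF^{-1}f^{\rm in}_{X,N}$. Lemma \ref{local} and \eqref{chirp2} give
\[
(1+N/X)^{d|1/p-1/2|}\lesssim\min\Big\{\frac{\omega_1}{\omega_2}(Xe,Ne),\ \frac{\omega_1}{\omega_2}(-Ne,Xe)\Big\}
\]
for all admissible $X,N$. By \eqref{weights}, this implies \eqref{optw}. The proof of Theorem \ref{thmW} is complete.

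\subsection{Failure at the vertex}
Suppose that equality holds in both inequalities of \eqref{thr}, so that $p_1\le p_2$ and $q_1\le q_2$, and assume \eqref{corner}. We shall contradict \eqref{test}. For a small $\delta>0$, take in \eqref{phi}
\[
\psi(x)=\Psi(\jp{x}),\qquad\Psi(t)=\int_1^t\big(2-(1+\log s)^{-\delta}\big)\,ds.
\]
The Hessian of $\psi$ has eigenvalue $\Psi'(\jp{x})/\jp{x}$ on $x^\perp$. In the direction of $x$ its eigenvalue is
\[
\Psi'(\jp{x})\jp{x}^{-3}+\Psi''(\jp{x})|x|^2\jp{x}^{-2}\asymp\jp{x}^{-1}(1+\log\jp{x})^{-1-\delta}.
\]
Thus $\Theta(x)=e\cdot\varphi(x)$ has positive definite Hessian, and $\nabla\Theta$ is a diffeomorphism onto an open set. Moreover $|\nabla\Theta|\asymp1$ and
\[
J(x):=\det\Theta''(x)\asymp\jp{x}^{-d}(1+\log\jp{x})^{-1-\delta}.
\]

Let $u=\sum_{n\in\Z^d}c_nT_nh$ be a non-zero finite sum. Put $f_N=M_{Ne}u$ for positive integers $N$, and let $\omega=\jp{x}^t\jp{\eta}^s$. Theorem \ref{std}(ii), with window $h$, gives
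\begin{equation}\label{flat}
\|f_N\|_{M^{p,q}_\omega}\asymp N^s\|\jp{n}^tc_n\|_{\ell^p}.
\end{equation}
We claim that, for $N$ large depending on $u$,
\begin{equation}\label{curved}
\|f_N\circ\varphi\|_{M^{p,q}_\omega}\asymp N^{s+d(1/q-1/2)}\|\jp{n}^tJ(n)^{1/q-1/2}c_n\|_{\ell^q},
\end{equation}
with constants independent of $u$.

Indeed, $f_N\circ\varphi=ve^{2\pi iN\Theta}$ with $v=u\circ\varphi$. Use a window $g\in C_0^\infty$, so that $V_g(f_N\circ\varphi)(y,\cdot)$ vanishes for $y$ outside a compact set. Let $K$ be a compact neighbourhood of $\nabla\Theta(\supp v)$ in $\nabla\Theta(\R^d)$. For $\zeta=\nabla\Theta(x)\in K$, the stationary phase formula \cite[Section 7.7]{Ho} gives, uniformly in $y$ and $\zeta$,
\[
|V_g(f_N\circ\varphi)(y,N\zeta)|=N^{-d/2}J(x)^{-1/2}|v(x)g(x-y)|+O_u(N^{-d/2-1}).
\]
For $\zeta\notin K$ the left side is $O_u((N\jp{\zeta})^{-M})$. Take the weighted $L^p$ quasi-norm in $y$, and then change variables by $\xi=N\nabla\Theta(x)$, $d\xi=N^dJ\,dx$. For large $N$, the left side of \eqref{curved} is thus comparable to
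\[
N^{s+d(1/q-1/2)}\|\jp{x}^tJ^{1/q-1/2}v\|_{L^q}.
\]
Since $\varphi$ is bi-Lipschitz and $\jp{\varphi(x)}\asymp\jp{x}$, the claim follows.

If $q_2\le2<p_1$, then $m_1=-d(1/q_2-1/2)$ and $m_2=-d(1/2-1/p_1)$. Apply \eqref{test} to $B=C_\varphi$ and $f=f_N$. The powers of $N$ in \eqref{flat} and \eqref{curved} cancel. We find that $W=\jp{n}^{m_2}J^{1/q_2-1/2}$ is a multiplier from $\ell^{p_1}$ to $\ell^{q_2}$.

If $p_2<2\le q_1$, then $m_1=-d(1/2-1/q_1)$ and $m_2=-d(1/p_2-1/2)$. Apply \eqref{test} to $B=C_{\varphi^{-1}}$ and $f=f_N\circ\varphi$. Now $W=\jp{n}^{m_2}J^{1/2-1/q_1}$ is a multiplier from $\ell^{q_1}$ to $\ell^{p_2}$.

In both cases, therefore, $W\in\ell^\rho$, where $1/\rho=1/q_2-1/p_1$ in the first case and $1/\rho=1/p_2-1/q_1$ in the second. On the other hand,
\[
W(n)^\rho\asymp\jp{n}^{-d}(1+\log\jp{n})^{-(1+\delta)\tau},
\]
where $\tau=\rho(1/q_2-1/2)$, respectively $\tau=\rho(1/2-1/q_1)$. As $p_1>2$, respectively $p_2<2$, we have $\tau<1$. If $\delta$ is so small that $(1+\delta)\tau\le1$, the series $\sum W(n)^\rho$ diverges. This contradiction completes the proof of Theorem \ref{thmSG}.

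\subsection{The critical edge for phases in $\cP$}
Let $m_2=-d\kappa(p_1,p_2)$ and $p_1\le p_2$, and assume that all FIOs with $\Phi\in\cP$ and $\sigma\in\sg^{m_1,m_2}$ are bounded. We must show that $m_1\le_q-d\kappa_r(q_1,q_2)$. By Section \ref{nec1}, we need only consider the cases in which $\kappa_r>\kappa$. These fall under
\[
\text{(a)}\quad r=p_1>2,\ \ q_2<r;\qquad\qquad\text{(b)}\quad r=p_2<2,\ \ q_1>r.
\]
Put $\iota=1$ if we are in case (a) with $q_1>2$, or in case (b) with $q_2<2$. Otherwise put $\iota=0$.

\medskip
{\bf The operator.} Let $\mu_0$ be real, smooth and $\Z^d$-periodic, with $\mu_0(x)=|x|^2/2$ for $|x|\le1/4$. Let $N_j=4^j$, and let $k_0$ be large. Enumerate the pairs $(j,\zeta)$ with $j\ge k_0$, $\zeta\in\Z^d$ and $|\zeta|\le\eps N_j$ as $(j(k),\zeta_k)$, $k\ge k_0$, in increasing order of $j$. Each $j$ occurs $\asymp N_j^d$ times, and $N_{j(k)}\le X_k:=4^k$. Set
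\[
\mu_k(x)=\zeta_kx+\iota\eps N_{j(k)}\mu_0(x),\qquad\nu_k(\eta)=\eps X_k\mu_0(\eta).
\]
Choose $\tilde\chi\in C_0^\infty(B(e,3/5))$ equal to $1$ on $B(e,1/2)$, and define
\begin{align*}
\Phi(x,\eta)&=x\eta+\sum_k\tilde\chi(x/X_k)\tilde\chi(\eta/N_{j(k)})\big(\mu_k(x)+\nu_k(\eta)\big),\\
\sigma(x,\eta)&=\sum_kN_{j(k)}^{m_1}X_k^{m_2}\chi(x/X_k)\chi(\eta/N_{j(k)}).
\end{align*}
The terms in each sum have disjoint supports. By Leibniz' rule, $\Phi-x\eta$ satisfies \eqref{classP} with constants $O(\eps)$. So $\Phi\in\cP$ for small $\eps$, and clearly $\sigma\in\sg^{m_1,m_2}$. With the periodic functions $E_k=e^{2\pi i\mu_k}$, the operator is
\[
A=\sum_kN_{j(k)}^{m_1}X_k^{m_2}\,\chi(x/X_k)\,E_k\,e^{2\pi i\nu_k(D)}\chi(D/N_{j(k)}).
\]

\medskip
{\bf A discrete inequality.} Let $P_k$ be trigonometric polynomials, only finitely many of them non-zero, with spectrum in $\{n:|n-N_{j(k)}e|\le N_{j(k)}/8\}$. We claim that the boundedness of $A$ implies
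\begin{equation}\label{discrete}
\big\|\,\|N_{j(k)}^{m_1}\widehat{E_kP_k}(n)\|_{\ell^{p_2}_k}\big\|_{\ell^{q_2}_n}\lesssim\big\|\,\|\hat P_k(n)\|_{\ell^{p_1}_k}\big\|_{\ell^{q_1}_n}.
\end{equation}

Put $F_{k,\lambda}=T_{X_ke}\widehat{h^\lambda}$, a function with spectrum in $B(0,1/8)$. By the choice of $\mu_0$,
\[
e^{2\pi i\nu_l(D)}(P_kF_{k,\lambda})=P_kF_{k,\lambda+\eps X_l}.
\]
Let $\lambda_k=-\eps X_k$ in case (a), and $\lambda_k=0$ in case (b). In both cases \eqref{chirp1} gives
\[
b_k:=\|F_{k,\lambda_k}\|_{L^{p_1}}\asymp X_k^{m_2}\|F_{k,\lambda_k+\eps X_k}\|_{L^{p_2}}.
\]
Take $f=\sum_kb_k^{-1}P_kF_{k,\lambda_k}$. By \eqref{pieces} and \eqref{chirp2}, $\|f\|_{M^{p_1,q_1}}$ is comparable to the right side of \eqref{discrete}. The multiplier $\chi(D/N_j)$ fixes the $k$-th term of $f$ if $j=j(k)$, and annihilates it otherwise. Hence
\[
Af=\sum_kN_{j(k)}^{m_1}X_k^{m_2}b_k^{-1}E_kP_kF_{k,\lambda_k+\eps X_k}+\sum_{j(k)=j(l)}R_{k,l},
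\]
where
\[
R_{k,l}=N_{j(k)}^{m_1}X_l^{m_2}b_k^{-1}\big(\chi(x/X_l)-\delta_{kl}\big)E_lP_kF_{k,\lambda_k+\eps X_l}
\]
and $\delta_{kl}$ is the Kronecker symbol. Again by \eqref{pieces} and \eqref{chirp2}, the $M^{p_2,q_2}$ quasi-norm of the first sum is comparable to the left side of \eqref{discrete}.

Put $X=\max(X_k,X_l)$. On the support of $R_{k,l}$ we have $|x-X_ke|\ge X/4\ge|\lambda_k+\eps X_l|$. There $F_{k,\lambda_k+\eps X_l}$ and its derivatives are $O(\jp{x-X_ke}^{-M})$, by the decay estimate in \eqref{chirp1} applied to the functions $x^\alpha h$. Each derivative of the product of the other factors is bounded by a power of $X$ times $\sup_n|\hat P_k(n)|$. So every Schwartz seminorm of $R_{k,l}$ is $\lesssim X^{-1}\sup_n|\hat P_k(n)|$. The sum of these remainders is therefore controlled by the right side of \eqref{discrete}, and the claim is proved.

\medskip
{\bf Choice of the polynomials.} Let $E^{(j)}=e^{2\pi i\iota\eps N_j\mu_0}$, so that $E_k=M_{\zeta_k}E^{(j(k))}$. If $\iota=1$ and $0<q\le2$, then
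\begin{equation}\label{periodic}
\|\widehat{E^{(j)}}\|_{\ell^q(|n|\le N_j/8)}\gtrsim N_j^{d(1/q-1/2)}.
\end{equation}
To see this, multiply $E^{(j)}$ by the periodization of $h$. The product has Fourier coefficients $\widehat{h^{\eps N_j}}(n)$, with $\ell^2$ norm $\|h\|_{L^2}$ and $\ell^\infty$ norm $O(N_j^{-d/2})$. Their $\ell^q$ quasi-norm is thus $\gtrsim N_j^{d(1/q-1/2)}$. Convolution with $\hat h|_{\Z^d}$ is bounded on $\ell^q$, so the same lower bound holds for $\widehat{E^{(j)}}$. Finally, if $\eps|\nabla\mu_0|\le1/16$, integration by parts shows that the coefficients with $|n|>N_j/8$ are $O(|n|^{-M})$. This proves \eqref{periodic}.

Let $(t_j)$ be a finitely supported sequence. In case (a) there is a polynomial $P^{(j)}$, with spectrum in $\{|n-N_je|\le N_j/8\}$, such that
\[
\|\widehat{P^{(j)}}\|_{\ell^{q_1}}=1,\qquad|\widehat{E^{(j)}P^{(j)}}(N_je)|\gtrsim N_j^{d(1/2-1/q_1)_+}.
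\]
For $\iota=0$ take $P^{(j)}=e^{2\pi iN_jex}$. For $\iota=1$ use duality and \eqref{periodic} with $q=q_1'$. Put $P_k=t_{j(k)}P^{(j(k))}$. On the left of \eqref{discrete} keep only the entries with $n=N_{j(k)}e+\zeta_k$; these frequencies are all distinct. We obtain
\[
\|t_jN_j^{m_1+d(1/2-1/q_1)_++d/q_2}\|_{\ell^{q_2}}\lesssim\|t_jN_j^{d/r}\|_{\ell^{q_1}}.
\]

In case (b) put $P_k=t_{j(k)}e^{2\pi i(N_{j(k)}e-\zeta_k)x}$. These monomials have distinct frequencies, while $E_kP_k=t_jM_{N_je}E^{(j)}$ depends only on $j=j(k)$. On the left of \eqref{discrete} keep the entries with $|n-N_{j(k)}e|\le N_{j(k)}/8$. Using \eqref{periodic} with $q=q_2$ when $\iota=1$, we obtain
\[
\|t_jN_j^{m_1+d/r+d(1/q_2-1/2)_+}\|_{\ell^{q_2}}\lesssim\|t_jN_j^{d/q_1}\|_{\ell^{q_1}}.
\]

In both cases $(N_j^{m_1+d\kappa_r(q_1,q_2)})_j$ is a multiplier from $\ell^{q_1}$ to $\ell^{q_2}$. Hence $m_1\le_q-d\kappa_r(q_1,q_2)$, and Theorem \ref{thmP} is proved. \qed

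\end{document}
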